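# Unbiased simulation of perpetuity tails at a cost independent of the level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a Markov-modulated perpetuity satisfying Cramér's condition. For the known estimators of $P(D>x)$, the best bound on expected cost times relative variance is of order $\log x$. We construct an unbiased estimator with vanishing relative error and expected cost $O(\log x)$. In the lattice and strongly non-lattice cases, we construct an unbiased estimator whose relative error and expected cost are both bounded uniformly in $x$. Without this regularity our cost–variance product is $o(\log x)$, and we prove that no sampling algorithm can improve on that.

## 1. Setting and results

### 1.1 The model

Let $\mathcal S$ be a finite set. Let $(X_n,A_n,B_n)\in\mathcal S\times(0,\infty)\times\mathbb R$ be a time-homogeneous sequence whose $n$th term depends on the past only through $X_{n-1}$, and assume that the chain $X$ is irreducible. Write $P_i$ for the law given $X_0=i$ and $(\mathcal F_n)$ for the natural filtration. Fix an initial state $o$, and put $P=P_o$ and

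$$\Pi_n=A_1\cdots A_n=e^{S_n},\qquad D_n=\sum_{j=1}^n\Pi_{j-1}B_j,\qquad D=\lim_n D_n,\qquad p(x)=P(D>x).$$

Let $e^{\psi(s)}$ be the Perron root of the matrix $(E_i[A_1^s;X_1=j])_{i,j}$, and let $r_s$ be its positive right eigenvector with smallest entry $1$. We assume:

* **(A1)** For some $\theta>0$, $\psi(\theta)=0$ and $\psi<0$ on $(0,\theta)$.
* **(A2)** For some $\delta>0$ and all $i$,
$$E_i\big[A_1^{-\delta}+A_1^{\theta+\delta}+|B_1|^{2\theta+\delta}(1\vee A_1)^{-\theta-\delta}\big]<\infty.$$
* **(A3)** $p(x)>0$ for all $x$.

Blanchet, Lam and Zwart [1] take $B_n=\lambda_nA_n$, where $\lambda_n\ge0$ has all moments. Their Assumptions 1–3 imply ours, apart from the degenerate cases $\lambda_n\equiv0$ and $\psi\equiv0$, which they tacitly exclude. Indeed, the last term in (A2) is then at most $\lambda_1^{2\theta+\delta}A_1^\theta$, which is integrable by Hölder's inequality. Condition (A3) holds because $\Pi_n$ can be arbitrarily large at a visit to $o$ (see §2). Unlike [1], we allow signed rewards.

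The usual tilted law $Q$ is defined by

$$\frac{dQ}{dP}\Big|_{\mathcal F_n}=M_n:=\Pi_n^\theta\,\frac{r_\theta(X_n)}{r_\theta(X_0)}.$$

As in [1], $\theta$ and $r_\theta$ are known, and transitions can be drawn under $P$ and under $Q$. Each such draw, uniform random number or elementary operation on real numbers costs one unit. The *relative variance* of an estimator $Y$ of $p(x)$ is $\operatorname{RV}(Y)=\operatorname{Var}(Y)/p(x)^2$.

Let $T$ be the first return time to $o$, and let $\varphi(\xi)=Ee^{\mathrm i\xi S_T}$. The model is:

* *lattice with span $d$* if $d>0$ is the largest number such that $S_T\in d\mathbb Z$ a.s.;
* *strongly non-lattice* if $\liminf_{|\xi|\to\infty}|1-\varphi(\xi)|>0$;
* **regular** if it is lattice or strongly non-lattice.

If the law of $A_1$ has an absolutely continuous component on at least one transition of $X$, then so does that of $S_T$, and the model is regular. This covers ARCH(1) and all the numerical examples of [1].

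### 1.2 Previous results

The main result of [1] (Theorem 3 and Proposition 2) is an unbiased estimator whose relative variance and expected cost are bounded by powers of $\log x$. Theorem 2 of [1] gives an estimator with bounded relative variance. That estimator needs an exact sample of $D$, and is biased when truncated.

Collamore, Diao and Vidyashankar [2] treat i.i.d. coefficients, allowing signed rewards and some non-affine recursions. They obtain bounded relative error with running time of order $\log x$, and prove optimality within a class of dynamic changes of measure. Their algorithm uses an estimate of the stationary law on a compact set, so it is consistent but not unbiased.

Unbiased estimators with bounded relative error are known for two neighbouring problems: heavy-tailed $\log A_1$ [3] and max-type equations [4].

All these methods simulate a new path towards the level in each replication. To my knowledge, $O(\log x)$ is the best previous bound on cost times relative variance for the present problem, even when bias is tolerated.

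### 1.3 New results

**Theorem 1.** Assume (A1)–(A3), and let $x\ge1$.

**(a) Vanishing relative error.** For each integer $N\ge1$ there is an unbiased estimator $Y_N(x)$ of $p(x)$ with

$$\text{expected cost}\le C(N+\log x),\qquad \operatorname{RV}(Y_N(x))\le v_N.$$

Here $C$ and the sequence $(v_N)$ depend only on the model, and $v_N\to0$. For regular models one can take $v_N=C/N$.

**(b) Bounded cost.** There is an unbiased estimator $Y(x)$ whose expected cost is bounded uniformly in $x$ and which satisfies $\operatorname{RV}(Y(x))=o(\log x)$. For regular models,

$$\sup_{x\ge1}\operatorname{RV}(Y(x))<\infty.$$

The estimators use only $\theta$, $r_\theta$, the two samplers and, for (b) in the lattice case, the span $d$.

Taking $N=\lceil1+\log x\rceil$ in (a) gives the following comparison.

| Estimator | Unbiased | Relative variance | Expected cost |
|---|---|---|---|
| [1], Theorem 3 | yes | power of $\log x$ | power of $\log x$ |
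| [2] | no | $O(1)$ | order $\log x$ |
| Theorem 1(a), all models | yes | $o(1)$ | $O(\log x)$ |
| Theorem 1(b), regular models | yes | $O(1)$ | $O(1)$ |

For a regular model, a median of means therefore gives relative accuracy $\varepsilon$ with probability $1-\beta$ at expected cost $O(\varepsilon^{-2}\log(2/\beta))$, uniformly in $x$.

The next theorem shows that regularity cannot simply be dropped, and that the general bound $o(\log x)$ is sharp. A *sampling algorithm* receives $x$ and learns about the model only through adaptively chosen draws from $P$ and $Q$. It may use unlimited computation and auxiliary randomness.

**Theorem 2.** Let $\kappa_1,\kappa_2$ be positive functions with $\kappa_1(x)\kappa_2(x)=o(\log x)$. Consider the i.i.d. non-lattice models satisfying (A1)–(A3) with $\theta=1$. No sampling algorithm is, for each of these models, unbiased with $O(\kappa_1(x))$ expected draws and relative variance $O(\kappa_2(x))$. This holds even when the implied constants may depend on the model.

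Our estimators can take negative values. They do not produce conditioned paths, and we do not treat the non-affine recursions of [2].

**Method.** We write $x^\theta p(x)$ as the solution of a renewal equation, in the spirit of Goldie [5]. We then estimate the forcing term of that equation without bias and with exponentially small second moment. Overlapping windows of a single renewal path serve as nearly uncorrelated replications. Finally, a control variate allows us to simulate that path only with probability about $1/\log x$.

The windows are analogous to overlapping batch means [6]. Randomized debiasing is due to McLeish [7] and Rhee and Glynn [8], and §6 uses the antithetic version of Blanchet and Glynn [9].

**Conventions.** The constants $C<\infty$ and $\rho\in(0,1)$ depend only on the model and may change from line to line. The symbols $\mathbb P,\mathbb E$ refer to the algorithm's randomness. The letter $J$ always denotes a fresh random integer with

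$$\mathbb P(J=j)=w_j:=j^{-4}-(j+1)^{-4}\asymp j^{-5},\qquad j\ge1.$$

## 2. Preliminary estimates

Put $\hat B_j=|B_j|/(1\vee A_j)$. By (A2),

$$E_i\big[(1\vee A_1)^\theta\hat B_1^{2\theta+\delta}\big]<\infty,\quad\text{and hence}\quad E_i|B_1|^\theta<\infty.\tag{1}$$

Fix $s\in(0,\theta\wedge1)$. The eigenvector equations and the subadditivity of $v\mapsto v^s$ give, for $n\ge0$,

$$E_i\Pi_n^\theta\le C,\qquad E_i\Pi_n^s\le C\rho^n,\qquad E_i|D-D_n|^s\le C\rho^n.\tag{2}$$

For a stopping time $\sigma$ and an $\mathcal F_\sigma$-measurable $V\ge0$, we will use the identity
$$E[V;\sigma<\infty]=E^Q[V/M_\sigma;\sigma<\infty].$$

Define

$$\tau=\inf\{n\ge1:X_n=o,\ \Pi_n>1\},\qquad \Lambda=\sum_{j\le\tau}\ell_j,\qquad \ell_j=|\log A_j|+\log(1+|B_j|).$$

By (2),
$$P(n<\tau<\infty)\le\sum_{k>n}E\Pi_k^s\le C\rho^n.$$
Also $Q(\Pi_k\le L)\le CL^{\theta-s}\rho^k$ for every $L>0$, so $\Pi_k\to\infty$ $Q$-a.s.

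If $\tau>2n$, then either $X$ avoids $o$ during $(n,2n]$, or $\Pi_k\le1$ for some $k>n$. The chain $X$ is irreducible under $Q$, so $Q(\tau>n)\le C\rho^n$.

By (A2), (1) and Hölder's inequality, $\max_iE_i^Qe^{2\alpha\ell_1}$ is finite for small $\alpha>0$ and tends to $1$ as $\alpha\downarrow0$. For small $\alpha$, Cauchy–Schwarz therefore gives

$$E^Qe^{\alpha\Lambda}\le\sum_n\big(\max_iE_i^Qe^{2\alpha\ell_1}\big)^{n/2}Q(\tau=n)^{1/2}<\infty.\tag{3}$$

Note that $\max_{n\le\tau}\Pi_n\le e^\Lambda$ and $1+|D_\tau|\le e^\Lambda$.

We also need Hölder continuity of the law of $D$. Results of this type for stationary measures go back to Guivarc'h [10]. We prove the version needed here.

**Lemma 1.** For all sufficiently small $\alpha>0$,
$$P_i(|D-z|\le\varepsilon)\le C\varepsilon^\alpha\qquad(i\in\mathcal S,\ z\in\mathbb R,\ \varepsilon>0).$$

*Proof.* Put $z_n=(z-D_n)/\Pi_n$. Then $z_n=(z_{n-1}-B_n)/A_n$, so $(X_n,z_n)$ is a Markov chain.

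*Step 1: there are no atoms.* Suppose otherwise. Let $q>0$ be the maximum of $P_i(D=z)$ over all $(i,z)$, and let $\mathcal A$ be the finite set of maximizers. By the Markov property, the chain $(X_n,z_n)$ started in $\mathcal A$ stays in $\mathcal A$. Thus $z-D_n=\Pi_nz_n\to0$ a.s., and $q=1$. Since $X$ visits $o$, it follows that $D$ is constant under $P_o$. This contradicts (A3).

*Step 2: geometric escape.* Let $V_n=r_s(X_n)(1\wedge|z_n|^{-s})$ and $b_n=\sup_{i,z}E_iV_n$. For fixed $L$,

$$P_i(|z_n|\le L)\le P_i\big(|D-z|\le|D-D_n|+L\Pi_n\big)\longrightarrow0$$

uniformly in $(i,z)$, because continuous distribution functions are uniformly continuous. Hence $b_n\to0$.

Choose $\eta\in(0,1)$ with $(1-\eta)^{-s}e^{\psi(s)}<1$. Splitting according to whether $|B_1|\le\eta|z|$, we find $K\ge1$ and $\rho_1<1$ such that

$$E_iV_1\le(1-\eta)^{-s}e^{\psi(s)}V_0+C|z|^{-\theta}\le\rho_1V_0\qquad(|z|>K).$$

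Let $\zeta=\inf\{n\ge0:|z_n|\le K\}$. By induction $E_i[V_n;\zeta\ge n]\le\rho_1^nV_0$, and so $P_i(\zeta=j)\le K^s\rho_1^jV_0$. Therefore

$$E_iV_n\le V_0\Big(\rho_1^n+K^s\sum_{j<n}\rho_1^jb_{n-j}\Big).$$

The bracket tends to zero, so it is at most $1/2$ for some $n$. Iterating gives $b_n\le C\rho^n$.

*Step 3: conclusion.* Given $\mathcal F_n$, the variable $D'=(D-D_n)/\Pi_n$ has the $P_{X_n}$-law of $D$. By (2) and Markov's inequality, $P_i(|D'-z_n|\le1\mid\mathcal F_n)\le CV_n$. With $C_1=2+\max_iE_iA_1^{-\delta}$, we obtain

$$P_i(|D-z|\le\varepsilon)\le P_i(\Pi_n\le\varepsilon)+Cb_n\le\varepsilon^\delta C_1^n+C\rho^n.$$

For $\varepsilon<1$, take $n=\lfloor\delta\log(1/\varepsilon)/(2\log C_1)\rfloor$. The case $\varepsilon\ge1$ is trivial. ∎

Fix $\alpha\in(0,1]$ for which both (3) and Lemma 1 hold. By the strong Markov property,

$$P(|D-z|\le\varepsilon\mid\mathcal F_\sigma)\le C(\varepsilon/\Pi_\sigma)^\alpha\quad\text{on }\{\sigma<\infty\},\tag{4}$$

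whenever $\sigma$ is a stopping time and $z,\varepsilon$ are $\mathcal F_\sigma$-measurable.

## 3. A renewal equation and its forcing term

Let $F$ be the $Q$-law of $S_\tau$. It is concentrated on $(0,\infty)$, has an exponential moment by (3), and can be sampled at finite expected cost. Write $\mu$ for its mean and $U=\sum_{n\ge0}F^{*n}$ for its renewal measure.

Put $f(u)=e^{\theta u}p(e^u)$ for $u\ge0$, and $f(u)=0$ for $u<0$. Let $g=f-F*f$, which also vanishes on $(-\infty,0)$. Since $f$ is locally bounded,

$$f(t)=\int_{[0,t]}g(t-v)\,U(dv).\tag{5}$$

Fix $u\ge0$ and put $y=e^u$. Since $M_\tau=\Pi_\tau^\theta$,

$$F*f(u)=y^\theta E\big[p(y/\Pi_\tau);\ \tau<\infty,\ \Pi_\tau\le y\big].$$

The strong Markov property now gives $g(u)=y^\theta EI$, where

$$I=\mathbf 1\{D>y\}-\mathbf 1\{\tau<\infty,\ \Pi_\tau\le y,\ D-D_\tau>y\}.$$

The finite-horizon version of $I$ is

$$I_n=\mathbf 1\{D_n>y\}-\mathbf 1\{\tau\le n,\ \Pi_\tau\le y,\ D_n-D_\tau>y\}.$$

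**The estimator $G(u)$.** Let $m=\lceil(1+u)^2\rceil$.

1. Choose $k$ uniformly from $\{0,\dots,m\}$. Starting at $o$, simulate $k$ steps under $Q$ and then $m-k$ steps under $P$. Set
$$G_1=y^\theta I_m/\bar M,\qquad \bar M=\frac1{m+1}\sum_{n=0}^mM_n.$$
2. Draw $J$, and simulate a new path of $m+J$ steps under $P$. Set
$$G_2=y^\theta(I_{m+J}-I_{m+J-1})/w_J.$$
3. Return $G(u)=G_1+G_2$.

**Lemma 2.** The expected cost of $G(u)$ is at most $C(1+u)^2$. There is $a>0$ such that, for all $u\ge0$,
$$\mathbb EG(u)=g(u),\qquad \mathbb EG(u)^2\le Ce^{-2au}.$$
In particular, $|g(u)|\le Ce^{-au}$.

*Proof.* The cost bound is clear. For any $\varepsilon>0$,

$$\begin{aligned}P(I_n\ne I)\le{}&P(|D-D_n|>\varepsilon)+P(n<\tau<\infty)\\&+P(|D-y|\le\varepsilon)+P(\tau<\infty,\ |D-D_\tau-y|\le\varepsilon).\end{aligned}$$

By §2 and the fact that $\Pi_\tau>1$, this is at most $C(\rho^n\varepsilon^{-s}+\rho^n+\varepsilon^\alpha)$. Taking $\varepsilon=\rho^{n/(2s)}$ and changing $\rho$, we get $P(I_n\ne I)\le C\rho^n$ uniformly in $y$. Hence

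$$\mathbb EG_2=y^\theta(EI-EI_m),\qquad \mathbb EG_2^2\le Cy^{2\theta}\sum_j\rho^{m+j}/w_j\le Ce^{-u}.$$

The path in step 1 has density $\bar M$ with respect to $P$. Thus $\mathbb EG_1=y^\theta EI_m$, and $G(u)$ is unbiased. With $\Pi^*=\max_{0\le n\le m}\Pi_n$, we also have

$$\mathbb EG_1^2=y^{2\theta}E[I_m^2/\bar M]\le Cm\,y^{2\theta}E\big[(\Pi^*)^{-\theta};I_m\ne0\big].\tag{6}$$

Choose $\eta\in(0,1)$ with $(1-\eta)(2\theta+\alpha)>2\theta$. Put $z=y^{1-\eta}$ and $\sigma=\inf\{n:\Pi_n>z\}$. We split the last expectation in (6) into two parts.

*The part $\sigma>m$.* Let $\hat\Pi_j=\Pi_{j-1}(1\vee A_j)$. On this event, $\hat\Pi_j\le\Pi^*\le z$ for $j\le m$. If $I_m\neq0$, then some $j\le m$ satisfies $\hat\Pi_j\hat B_j=\Pi_{j-1}|B_j|>y/m$. For that $j$,

$$(\Pi^*)^{-\theta}\le\hat\Pi_j^{-\theta}\big(m\hat\Pi_j\hat B_j/y\big)^{2\theta+\delta}\le(m/y)^{2\theta+\delta}z^\delta\,\hat\Pi_j^\theta\hat B_j^{2\theta+\delta}.$$

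By (1) and (2), $E[\hat\Pi_j^\theta\hat B_j^{2\theta+\delta}]\le C$. Summing over $j$, this part is at most $Cm^{2\theta+\delta+1}y^{-2\theta-\eta\delta}$.

*The part $\sigma\le m$.* Here $(\Pi^*)^{-\theta}\le z^{-\theta}$. If $\tau<\sigma\le m$, then $\Pi_\tau\le y$, so $I_m\ne0$ forces $|D_m-y|\le|D_\tau|$. Thus

$$\begin{aligned}P(\sigma\le m,\ I_m\ne0)\le{}&P(\sigma\le\tau,\ \sigma<\infty)\\&+P(\tau<\sigma<\infty,\ |D-y|\le1+|D_\tau|)\\&+P(|D-D_m|>1).\end{aligned}$$

Changing measure at $\sigma$ bounds the first term by $Cz^{-\theta}Q(e^\Lambda>z)\le Cz^{-\theta-\alpha}$. By (4) and the same change of measure, the second term is at most

$$Cz^{-\alpha}E\big[(1+|D_\tau|)^\alpha;\tau<\sigma<\infty\big]\le Cz^{-\theta-\alpha}E^Qe^{\alpha\Lambda}.$$

The third term is at most $C\rho^m$.

Substituting both parts into (6) gives

$$\mathbb EG_1^2\le Cm\Big(m^{2\theta+\delta+1}y^{-\eta\delta}+y^{2\theta-(1-\eta)(2\theta+\alpha)}+y^{2\theta}\rho^m\Big).$$

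Since $y=e^u$ and $m=\lceil(1+u)^2\rceil$, the right side decays exponentially in $u$. ∎

## 4. Renewal estimates

Let $H_0=0,H_1,H_2,\dots$ be a random walk with step law $F$. For $t\ge0$, put

$$\nu=\min\{n:H_n>t\},\qquad R=H_\nu-t,\qquad \Psi=\sum_{n<\nu}e^{-a(t-H_n)}.$$

The number of points $H_n$ in any unit interval is stochastically dominated by $\#\{n:H_n\le1\}$, which has all moments. Consequently, uniformly in $t,v,h\ge0$,

$$U([v,v+h])\le C(1+h),\qquad \mathbb E\Psi^4\le C,\qquad \mathbb P(R>v)\le Ce^{-\alpha v}.\tag{7}$$

The second bound uses Minkowski's inequality. The third uses $\mathbb P(R>v)=\int_{[0,t]}F((t-u+v,\infty))\,U(du)$.

Besides the key renewal theorem [11, XI.1], we use two classical results. Both concern a law $F$ on $(0,\infty)$ that has an exponential moment.

* **Kendall's theorem** [12, Theorem 15.1.1]. If $F$ is lattice with span $d$, then $U(\{nd\})=d/\mu+O(\rho^n)$.
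* **Stone's theorem** [13]. If $F$ is strongly non-lattice, then $U([0,v])=v/\mu+\text{const}+O(e^{-bv})$ for some $b>0$.

Our $F$ has the same lattice type and span as the model. To see this, note that $F$ is the strict ascending ladder height law of the $Q$-walk $S$ observed at visits to $o$. The Wiener–Hopf factorization [11, XVIII.3] reads

$$1-E^Qe^{\mathrm i\xi S_T}=(1-\hat F(\xi))(1-\hat F_-(\xi)),$$

where hats denote Fourier transforms and $F_-$ is the weak descending ladder measure. This measure has mass less than $1$, because the walk tends to $+\infty$. So the last factor is bounded and bounded away from zero.

Moreover, the laws of $S_T$ under $P$ and $Q$ are equivalent. Thus $e^{\mathrm i\xi_nS_T}\to1$ in $P$-probability exactly when it does so in $Q$-probability. It follows that, for every sequence $(\xi_n)$, we have $\varphi(\xi_n)\to1$ if and only if $\hat F(\xi_n)\to1$. Applying this to constant sequences and to sequences tending to infinity proves the claim.

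Define

$$c(t)=\begin{cases}\mu^{-1}\int_0^\infty g(u)\,du&\text{in the non-lattice case},\\[2pt] d\mu^{-1}\sum_{j\ge0}g(t_0+jd),\quad t_0=t\bmod d,&\text{in the lattice case},\end{cases}$$

and let $\omega(v)=\sup_{t\ge v}|f(t)-c(t)|$.

**Lemma 3.** On $[0,\infty)$ we have $C^{-1}\le f\le C$. Moreover, $\omega(v)\to0$ as $v\to\infty$, exponentially fast if the model is regular.

*Proof.* The upper bound follows from (5), (7) and Lemma 2.

For the lower bound, iterate $\tau$ to obtain ladder times $\tau_k$. Under $Q$ the resulting blocks are i.i.d., and we may take $H_k=S_{\tau_k}$. Let $\Lambda_k$ be the copy of $\Lambda$ in block $k$. At the stopping time $\sigma=\tau_\nu$,

$$|D_\sigma|/\Pi_\sigma\le\sum_{k<\nu}e^{H_k-t}e^{\Lambda_{k+1}}.$$

The variable $\Lambda_{k+1}$ is independent of $H_k$, and $\alpha\le1$. So by (3) and (7), the $\alpha$th moment of the right side is bounded in $t$. We can therefore choose $L$, independent of $t$, with
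$$Q(|D_\sigma|/\Pi_\sigma\le L,\ R\le L)\ge\tfrac12.$$
On this event, $(D-D_\sigma)/\Pi_\sigma>L+1$ implies $D>\Pi_\sigma>e^t$. Changing measure at $\sigma$ gives
$$p(e^t)\ge\tfrac12e^{-\theta(t+L)}p(L+1),$$
and $p(L+1)>0$ by (A3).

Next, with $y=e^u$,

$$e^{-\theta u}g(u)=P(D>y)-P(\tau<\infty,\ D-D_\tau>y)+P\big(\tau<\infty,\ \Pi_\tau\wedge(D-D_\tau)>y\big).$$

Each of these probabilities is monotone and right-continuous in $u$. Hence $g$ has total variation at most $Ce^{\theta L}$ on $[0,L]$. Together with its exponential decay, this makes $g$ directly Riemann integrable. In the non-lattice case, the key renewal theorem gives $\omega\to0$.

In the lattice case, write $t=t_0+nd$. Kendall's theorem and (5) give

$$|f(t)-c(t)|\le C\sum_{j\le n}\rho^{n-j}e^{-ajd}+Ce^{-and},$$

which decays exponentially.

In the strongly non-lattice case, let $0<L<t$. Arguments of $g$ exceeding $L$ contribute $O(e^{-aL})$ to both $f(t)$ and $c(t)$. By Stone's theorem, the signed measure $U(dv)-dv/\mu$ gives mass $O(e^{-b(t-L)})$ to every subinterval of $[t-L,t]$. Integration by parts yields

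$$|f(t)-c(t)|\le Ce^{-aL}+Ce^{\theta L-b(t-L)}.$$

Take $L=bt/(2\theta+2b)$. ∎

## 5. Overlapping windows: proof of Theorem 1(a)

Put $t=\log x$ and $\nu_k=\min\{n:H_n-H_k>t\}$.

**The estimator $Y_N(x)$.** Simulate one path $H_0,\dots,H_{\nu_{N-1}}$. For each $k=0,\dots,N-1$, draw a copy $J_k$ of $J$. If $J_k>\nu_k-k$, set $Z_k=0$. Otherwise make a fresh call to $G$ and set

$$Z_k=G\big(t+H_k-H_{\nu_k-J_k}\big)/w_{J_k}.$$

Return $Y_N(x)=x^{-\theta}\bar Z_N$, where $\bar Z_N=N^{-1}\sum_{k<N}Z_k$.

**Unbiasedness.** Given $H$, the $Z_k$ are independent, with means

$$\Phi_k=\sum_{n\ge k}g(t+H_k-H_n).$$

The sequence $(Z_k,\Phi_k)$ is stationary, and $\mathbb E\Phi_k=f(t)$ by (5). Hence $\mathbb EY_N(x)=p(x)$.

**One window.** For $j\ge1$ and measurable $h\ge0$, summing over the value of $\nu-j$ gives

$$\mathbb E[h(t-H_{\nu-j});\nu\ge j]=\int_{[0,t]}h(t-v)\,\mathbb P(H_{j-1}\le t-v<H_j)\,U(dv).\tag{8}$$

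Take $h(u)=e^{-2au}$. By (7) and the bound $\mathbb P(H_{j-1}\le u)\le e^{au}(\mathbb Ee^{-aH_1})^{j-1}$, the right side of (8) is at most $C\rho^j$. Lemma 2 then gives

$$\mathbb EZ_0^2\le C\sum_j\rho^j/w_j\le C.\tag{9}$$

Now take $h(u)=(1+u)^2$. The right side of (8) is at most

$$\mathbb E\big[(1+H_j)^2\,U((t-H_j,t])\big]\le C\,\mathbb E(1+H_j)^3\le Cj^3.$$

So the call to $G$ in one window has expected cost at most $C\sum_jw_jj^3\le C$.

**Total cost.** The stopping time $\nu_{N-1}$ has mean $N-1+U([0,t])\le C(N+t)$. By Wald's identity, the path has expected cost at most $C(N+t)$. The $\nu_k$ are nondecreasing, so all of them can be found in one pass through the path. Together with the $N$ windows, the expected cost is at most $C(N+t)$.

**Covariances.** We claim that, uniformly in $t$,

$$|\operatorname{Cov}(\Phi_0,\Phi_k)|\le C\rho^k+C\omega(k\mu/4).\tag{10}$$

Let $\mathcal G$ be the history of $H$ up to the stopping time $\nu\vee k$. Then $\Phi_0$ is $\mathcal G$-measurable, $|\Phi_0|\le C\Psi$, and

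$$\operatorname{Cov}(\Phi_0,\Phi_k)=\mathbb E\big[\Phi_0\big(\mathbb E[\Phi_k\mid\mathcal G]-f(t)\big)\big].$$

On $\{\nu\le k\}$ we have $\mathbb E[\Phi_k\mid\mathcal G]=f(t)$. On $\{k<\nu\}$, the strong Markov property at $\nu$ and (5) give

$$\mathbb E[\Phi_k\mid\mathcal G]=\sum_{n=k}^{\nu-1}g(t+H_k-H_n)+f(H_k-R).$$

The sum has absolute value at most $Ce^{-aH_k}\Psi$. By Cauchy–Schwarz and (7), it contributes at most $C\rho^k$ to the covariance.

It remains to compare $f(H_k-R)$ with $f(t)$. The event
$$\mathcal B_k=\{H_k\ge k\mu/2,\ R\le k\mu/4\}$$
has probability at least $1-C\rho^k$, by Chernoff's bound and (7). On $\mathcal B_k\cap\{k<\nu\}$, both $t$ and $H_k-R$ are at least $k\mu/4$. Their difference is $H_\nu-H_k$, which lies in $d\mathbb Z$ in the lattice case. So in every case $c(H_k-R)=c(t)$, and

$$|f(H_k-R)-f(t)|\le2\omega(k\mu/4).$$

Since $f$ is bounded, the complement of $\mathcal B_k$ contributes at most $C\,\mathbb E[\Psi;\mathcal B_k^c]\le C\rho^k$. This proves (10).

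**Conclusion.** Conditioning on $H$ and using (9) and (10),

$$\operatorname{Var}\bar Z_N\le\frac CN\Big(1+\sum_{k<N}\omega(k\mu/4)\Big).\tag{11}$$

The right side does not depend on $t$. By Lemma 3 it tends to zero, and it is $O(1/N)$ for regular models. Finally, $\operatorname{RV}(Y_N(x))=\operatorname{Var}(\bar Z_N)/f(t)^2$ and $f\ge C^{-1}$. ∎

## 6. Bounded cost: proof of Theorem 1(b)

**Lemma 4.** There is an estimator $W(t)$ with mean $c(t)$ whose second moment and expected cost are bounded uniformly in $t$.

*Proof.* We first estimate $1/\mu$. Put $\Theta_n=n/(1+H_n)$. Always $\Theta_n\le n$, and $\Theta_n\le2/\mu$ outside an event of exponentially small probability. Thus each moment of $\Theta_n$ is bounded in $n$, and $\mathbb E\Theta_n\to1/\mu$.

For $n=2^l$, let $\Theta_n'$ be the copy of $\Theta_n$ built from increments $n+1,\dots,2n$, and put
$$\Delta_l=\Theta_{2n}-\tfrac12(\Theta_n+\Theta_n').$$
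With $u=1/\Theta_n$ and $v=1/\Theta_n'$,

$$\Delta_l=\frac{2n}{(1+H_{2n})(2+H_{2n})}-\frac{(u-v)^2}{2uv(u+v)}.$$

Hence $|\Delta_l|\le\Theta_{2n}^2/n+(u-v)^2\Theta_n^2\Theta_n'$. The difference $u-v$ is an average of $n$ centred i.i.d. variables with all moments, so $\mathbb E(u-v)^8\le Cn^{-4}$. Cauchy–Schwarz gives $\mathbb E\Delta_l^2\le C4^{-l}$.

Draw an independent $L$ with $\mathbb P(L=l)=q_l=2\cdot3^{-l-1}$ for $l\ge0$, and set $\Gamma=\Theta_1+\Delta_L/q_L$. By telescoping, $\mathbb E\Gamma=1/\mu$. The second moment of $\Gamma$ is at most $C\sum_l(3/4)^l$, and its expected cost is at most $C\sum_l(2/3)^l$.

Now use independent ingredients to form

$$W(t)=d\,\Gamma\,G\big(t_0+(J-1)d\big)/w_J.$$

In the lattice case, $t_0=t\bmod d$. In the non-lattice case, take $d=1$ and $t_0$ uniform on $[0,1]$. By Lemma 2, the mean of $W(t)$ is $c(t)$. Its second moment is at most $C\sum_je^{-2ajd}/w_j$, and its expected cost is at most $C\sum_jw_jj^2$. Both sums are finite. ∎

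In the non-lattice case, $W$ is an unbiased estimator of the Kesten–Goldie constant $\lim_{x\to\infty}x^\theta p(x)$.

**The estimator $Y(x)$.** Let $N=\lceil1+t\rceil$. Let $W_0,\dots,W_N$ be copies of $W(t)$, and let $\chi$ be Bernoulli$(1/N)$, all independent of each other and of $\bar Z_N$. Return

$$Y(x)=x^{-\theta}\Big[W_0+N\chi\Big(\bar Z_N-\frac1N\sum_{k=1}^NW_k\Big)\Big].$$

The inner parenthesis is simulated only when $\chi=1$.

The square bracket has mean $c(t)+f(t)-c(t)=f(t)$, so $Y(x)$ is unbiased. Its expected cost is at most $C+C(N+t)/N\le C$. Finally,

$$\operatorname{Var}(x^\theta Y(x))\le C+N\Big(\operatorname{Var}\bar Z_N+\frac CN+\omega(t)^2\Big).$$

By (11) and Lemma 3, the right side is $o(t)$ in general and bounded for regular models. Dividing by $f(t)^2\ge C^{-2}$ completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

Suppose that such an algorithm exists, and call its output $Y$.

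Let $\mathcal M$ be the set of i.i.d. models in which:

* $A$ and $B$ are independent;
* $\log A$ takes nonzero rational values in $[-1,1]$, and $EA=1$;
* $B$ takes positive integer values, and $Ee^B<\infty$.

These models satisfy (A1)–(A3) with $\theta=1$. The set $\mathcal M$ is complete in the metric

$$\sum_q|P(\log A=q)-P'(\log A=q)|+\sum_be^b\,|P(B=b)-P'(B=b)|.$$

Let $\mathcal M^\circ$ consist of the models that give positive mass to every allowed value of $\log A$. It is a dense $G_\delta$ subset of $\mathcal M$, and its members are non-lattice.

**Step 1: uniform constants on an open set.** For an integer $K\ge1$, let $\mathcal E_K$ be the set of models in $\mathcal M^\circ$ for which

$$\mathbb E[\text{number of draws}]\le K\kappa_1(x)\quad\text{and}\quad\operatorname{Var}(xY)\le K\kappa_2(x)\qquad\text{for all }x\ge K.$$

By Lemma 3, $xp(x)$ is bounded for each model, so these sets cover $\mathcal M^\circ$.

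Given the auxiliary randomness, the probability of each finite sequence of draws is continuous in the model. By Fatou's lemma, the expected number of draws is lower semicontinuous on $\mathcal M^\circ$. So is $\operatorname{Var}Y=\frac12\mathbb E(Y-Y')^2$, where $Y'$ is an independent copy of $Y$. Thus each $\mathcal E_K$ is closed in $\mathcal M^\circ$.

Baire's theorem now gives an integer $K$ and a nonempty open set $\mathcal O\subset\mathcal M$ with $\mathcal O\cap\mathcal M^\circ\subset\mathcal E_K$.

**Step 2: a lattice model with an oscillating tail.** Models in which $A$ has finite support are dense in $\mathcal M$: truncate the law, then restore $EA=1$ by mixing in a small atom. Choose such a model $P_0\in\mathcal O$. It is lattice, with some span $d$. Put $s_0=1+2\pi\mathrm i/d$, so that $A^{s_0}=A$ under $P_0$.

For $\frac12\le\operatorname{Re}s\le1$, define

$$h(P,s)=E\big[(B+AD)^s-(AD)^s\big],$$

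where $D$ is taken independent of $(A,B)$. The integrand has modulus at most $2|s|B$.

We may assume that $h(P_0,s_0)\ne0$. To see this, put $\phi_b(z)=(b+z)^{s_0}-z^{s_0}$. The function $z\mapsto z^{s_0}$ is Lipschitz on $[0,\infty)$, so

$$|\phi_b(z)-\phi_b(z')|\le C\min(b,|z-z'|)\le C\sqrt{b\,|z-z'|}.$$

Replace each $B_n$ by $B_n+b\zeta_n$, where $b$ is a positive integer and the $\zeta_n$ are independent Bernoulli$(\eta)$ variables. The new perpetuity $\tilde D=D+b\sum_n\Pi_{n-1}\zeta_n$ satisfies $E(\tilde D-D)^{1/2}\le C\eta\sqrt b$. The new value of $h$ at $s_0$ is therefore

$$E\phi_B(A\tilde D)+\eta E\phi_b(B+A\tilde D)=h(P_0,s_0)+\eta\big(b^{s_0}+O(\sqrt b+\eta b)\big),$$

with an implied constant independent of $b$ and $\eta$. If $h(P_0,s_0)=0$, take $b$ large and then $\eta$ small. Since $|b^{s_0}|=b$, the new value is nonzero, and the new model still lies in $\mathcal O$.

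**Step 3: the algorithm forces nearby tails to be close.** Choose $P_1\in\mathcal M^\circ$ with the same law of $B$ as $P_0$, and let $P_\varepsilon$ have one-step law $(1-\varepsilon)P_0+\varepsilon P_1$. For small $\varepsilon>0$ we have $P_\varepsilon\in\mathcal E_K$.

The tilted one-step law is $(1-\varepsilon)Q_0+\varepsilon Q_1$. So every draw can be generated from a Bernoulli$(\varepsilon)$ label and further randomness whose law does not depend on $\varepsilon$.

Consider two small positive values $\varepsilon=\sin^2\beta$ and $\varepsilon'=\sin^2\beta'$, and put $\gamma=|\beta-\beta'|$. The two label laws have Hellinger affinity $\cos\gamma$. The total variation distance between their $m$-fold products is thus at most $(1-\cos^{2m}\gamma)^{1/2}\le\gamma\sqrt m$.

Fix $x\ge K$ and put $k_i=K\kappa_i(x)$. Suppose first that $0<\gamma\le(32k_1)^{-1/2}$. In each of the two models, average $n=\lfloor(32k_1\gamma^2)^{-1}\rfloor$ independent copies of $xY$. We can couple the two experiments, using the same non-label randomness, so that:

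* the first $\lfloor8nk_1\rfloor$ labels agree with probability at least $1/2$;
* the first experiment uses at most $8nk_1$ draws with probability at least $7/8$, by Markov's inequality;
* each average is within $3\sqrt{k_2/n}$ of its mean with probability at least $8/9$, by Chebyshev's inequality.

Since $\frac12+\frac18+\frac29<1$, these events occur together with positive probability. When they do, the two averages are equal. Therefore

$$x|p_\varepsilon(x)-p_{\varepsilon'}(x)|\le6\sqrt{k_2/n}\le48\gamma\sqrt{k_1k_2}.$$

Subdividing the interval between $\beta$ and $\beta'$ extends the bound $48\gamma\sqrt{k_1k_2}$ to larger $\gamma$.

As $\varepsilon'\to0$, the law of $D$ under $P_{\varepsilon'}$ converges weakly to its law under $P_0$. Indeed, the law of each $D_n$ converges in total variation, and $E_{\varepsilon'}|D-D_n|^{1/2}\le C\rho^n$ uniformly in $\varepsilon'$. The limit has no atoms, by Lemma 1. Letting $\varepsilon'\to0$ gives

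$$x|p_\varepsilon(x)-p_0(x)|\le C\sqrt{\varepsilon\,\kappa_1(x)\kappa_2(x)}\qquad(x\ge K).\tag{12}$$

**Step 4: a contradiction from Mellin transforms.** Put $s=s_0-\varepsilon$. Since $0<\operatorname{Re}s<1$, the moment $ED^s=s\int_0^\infty x^{s-1}p(x)\,dx$ exists in every model of $\mathcal M$. By (12) and the hypothesis $\kappa_1\kappa_2=o(\log x)$,

$$|E_\varepsilon D^s-E_0D^s|\le C+\sqrt\varepsilon\int_1^\infty e^{-\varepsilon t}\,o(\sqrt t)\,dt=o(1/\varepsilon)\qquad(\varepsilon\downarrow0).\tag{13}$$

On the other hand, the identity $D\overset d=B+AD$ gives

$$ED^s=\frac{h(P,s)}{1-EA^s}.$$

Both $h(P_\varepsilon,s)$ and $h(P_0,s)$ tend to $h(P_0,s_0)$. This follows from the weak convergence above, the joint continuity of the integrand, and its bound $2|s|B$.

Let $\lambda=E_0[A\log A]>0$ and $\vartheta=E_1A^{s_0}$. Then $|\vartheta|\le1$, and $\vartheta\ne1$ because $P_1$ is non-lattice. Since $A^s=A^{1-\varepsilon}$ under $P_0$,

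$$1-E_0A^s=\varepsilon\lambda+O(\varepsilon^2),\qquad 1-E_\varepsilon A^s=\varepsilon(\lambda+1-\vartheta)+O(\varepsilon^2).$$

Consequently

$$\varepsilon\,(E_\varepsilon D^s-E_0D^s)\longrightarrow h(P_0,s_0)\Big(\frac1{\lambda+1-\vartheta}-\frac1\lambda\Big)\ne0.$$

This contradicts (13). ∎
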